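\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bu}{\bar u}
\newcommand{\br}{\bar\varrho}
\newcommand{\px}{\partial_x}
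\newcommand{\pt}{\partial_t}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On chaotic long--time behavior of compressible viscous fluids\\ under in/out--flux boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the barotropic Navier--Stokes system driven by a potential force and by steady in/out--flux boundary data. Suppose that the viscosity is large or the domain is small. We show that any smooth flow on a closed manifold is then reproduced, to any accuracy and up to a passive torus of phases, on an attracting invariant manifold of the system with a suitable time--independent potential. This happens already in one space dimension, for any smooth pressure law, and with the boundary velocity of a rigid translation. In particular, the system has chaotic attractors, and the ergodic hypothesis fails for the three--dimensional problem.
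\end{abstract}

{\bf Keywords:} compressible Navier--Stokes system, in/out--flux boundary conditions, long--time behavior, chaotic attractor, ergodic hypothesis

\section{Introduction}

The density $\vr$ and the velocity $\vu$ of a viscous barotropic fluid subject to a potential force obey
\begin{equation}\label{i1}
\begin{split}
\pt\vr+\operatorname{div}(\vr\vu)&=0,\\
\pt(\vr\vu)+\operatorname{div}(\vr\vu\otimes\vu)+\nabla p(\vr)&=\mu_s\Delta\vu+(\nu-\mu_s)\nabla\operatorname{div}\vu+\vr\nabla G
\end{split}
\end{equation}
in a domain $\Omega$ of dimension $d=1,2,3$. Here $\mu_s$ is the shear viscosity and $\nu$ the longitudinal viscosity. The fluid exchanges mass with its surroundings through the conditions
\begin{equation}\label{i2}
\vu|_{\partial\Omega}=\vu_b,\qquad \vr|_{\Gamma_{\rm in}}=\vr_b,\qquad \Gamma_{\rm in}=\{\vu_b\cdot\mathbf n<0\}.
\end{equation}
The data $G,\vu_b,\vr_b$ do not depend on time. We ask what the solutions can do as $t\to\infty$.

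If $\vu_b=0$, the energy is a Lyapunov function and all trajectories approach the set of static states \cite{FP,NS}. B\v rezina, Feireisl and Novotn\'y \cite{BFN} proved convergence to equilibrium for open flows in which $\vu_b$ is a rigid motion $\vu_E$, $\nabla G\cdot\vu_E=0$, and $\vr_b$ comes from an equilibrium density whose positivity set is connected. For $d=1$ and $G=0$, Melinand and Zumbrun \cite{MZ} proved stability of constant and nearly constant steady flows.

For general data, the available theory is statistical. Trajectories are bounded for the hard--sphere pressure \cite{BFN2}. Fanelli, Feireisl and Hofmanov\'a \cite{FFH} showed that every bounded trajectory generates a stationary statistical solution. They formulated the \emph{ergodic hypothesis} for \eqref{i1}, \eqref{i2} as the statement that
\begin{equation}\label{i3}
\lim_{T\to\infty}\frac1T\int_0^T F(\vr,\vr\vu)(t)\D t
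\end{equation}
exists for every solution and every bounded continuous $F$ on $L^1(\Omega)\times W^{-k,2}(\Omega;\R^3)$. They proved this when the $\omega$--limit set carries a unique invariant measure, and left the general case open. We are not aware of any earlier example of chaotic behavior for \eqref{i1}, \eqref{i2}. The closest result known to us is the numerical evidence of Barker, Melinand and Zumbrun \cite{BMZ} for a Hopf bifurcation in a heat conducting gas with an artificial equation of state.

We show that once the stream crosses the level sets of $G$, essentially any finite--dimensional dynamics can occur (Theorem \ref{MT}). It suffices to vary the single function $G$ of one variable. The pressure law and the constant boundary values are prescribed in advance, and $\vu_b$ may be a rigid translation. As a consequence we obtain chaotic attractors, and bounded strong solutions in a three--dimensional shell for which the limit \eqref{i3} does not exist (Corollary \ref{MC}).

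The mechanism is a delayed feedback. A density disturbance is carried by the stream and feels the potential some time later. Viscosity then transmits the resulting force back to the inlet at once. We construct steady flows for which the kernel of this feedback can be prescribed. This yields a zero eigenvalue of any given multiplicity, with the rest of the spectrum stable.

Realization of vector fields in parabolic equations goes back to Pol\'a\v cik \cite{Pol}, and Vakulenko \cite{Vak} applied it to Boussinesq convection. For the planar incompressible Navier--Stokes system, a homoclinic tangle was recently validated by a computer--assisted proof \cite{Chaos}. These works concern parabolic problems, and a potential force has no effect on a homogeneous incompressible fluid. The scalar equation to which we reduce \eqref{i1} is the limit family of a nilpotent singularity, see \cite{BIR,IR}. Our analysis of it borrows from Kozlov and Vakulenko \cite{KV} the use of Lotka--Volterra type systems, and from \cite{LLPS} the density of ridge functions. The weighted energy estimates are in the spirit of \cite{MZ}. For center manifolds of hyperbolic equations, compare Renardy \cite{Ren}.

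The results are stated in Section \ref{M}. The steady flows are constructed in Section \ref{S}. Section \ref{R} reduces the nearby dynamics to an ordinary differential equation and proves Theorem \ref{MT}. Corollary \ref{MC} is proved in Section \ref{C}. The Appendix treats the reduced equation.

\section{Symmetric solutions, invariant manifolds, main results}\label{M}

Throughout the paper we fix an interval $I=(x_0,x_1)$, a positive function $\beta\in C^\infty(\bar I)$, a pressure law $p\in C^\infty(0,\infty)$, and positive constants $\vr_b,U_0,U_1$.

\subsection{Symmetric solutions}

We consider the problem
\begin{equation}\label{M1}
\begin{split}
\pt\vr+\px(\vr u)&=0,\\
\vr\Big(\beta\pt u+\px\big(\tfrac12\beta u^2\big)\Big)+\px p(\vr)&=\nu\px^2u+\vr\,\px G,
\end{split}
\end{equation}
\begin{equation}\label{M2}
\vr(t,x_0)=\vr_b,\qquad u(t,x_0)=U_0,\qquad u(t,x_1)=U_1 .
\end{equation}
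It contains two classes of solutions of \eqref{i1}, \eqref{i2}.
\begin{itemize}
\item For $\beta=1$, it describes plane--parallel flows in the periodic slab $I\times\T^{d-1}$, including the case $d=1$. If $U_0=U_1$, the boundary velocity is a rigid translation.
\item For $x=|\mathbf x|^d/d$, $\vu=u\,\mathbf x/|\mathbf x|^d$ and $\beta=|\mathbf x|^{2-2d}$, it describes radial flows in a shell $\Omega=\{R_0<|\mathbf x|<R_1\}\subset\R^d$.
\end{itemize}
The phase space $\cX$ consists of the pairs $[\vr,u]\in H^1(I;\R^2)$ that are positive on $\bar I$ and satisfy \eqref{M2}. A \emph{strong solution} belongs to $C([0,T];\cX)$ and has $u\in L^2(0,T;H^2(I))$. It satisfies the energy equality, so it is a finite energy weak solution in the sense of \cite{BFN,FFH}.

\subsection{Extensions of a flow}

Let $M\subset\R^N$ be a smooth compact manifold without boundary, and let $f$ be a smooth vector field on $M$ with flow $\phi_t$. We write $\T^m=(\R/\ell\mathbb Z)^m$, where $m\ge1$ and $\ell>0$ are at our disposal.

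\begin{Definition}\label{MD}
A flow $\Psi_t=(\Psi^M_t,\Psi_t^{\T})$ of $C^1$ diffeomorphisms of $M\times\T^m$ is an \emph{$\eta$--extension of $f$} if
\[
\sup_{0\le t\le1}\Big(\|\Psi_t^M-\phi_t\circ{\rm pr}_M\|_{C^1}+\|D\Psi^{\T}_t-D{\rm pr}_{\T}\|_{C}\Big)<\eta .
\]
\end{Definition}

Thus the first component follows $f$, while the phases move almost isometrically.

Let $\cN$ be a compact $C^1$ manifold without boundary, invariant under a flow $\Phi_t$ in $\R^n$. We call $\cN$ \emph{normally attracting} if there are $0\le b<a$ such that, for $t\geq 0$, $D\Phi_t$ has norm at most $Ce^{-at}$ on the normal bundle and $D\Phi_{-t}$ has norm at most $Ce^{bt}$ on $T\cN$. We use two classical facts.

\begin{itemize}
\item[(F1)] (\cite{Fen1}, \cite[Theorem 4.1]{HPS}.) Fix $\tau>0$. A map sufficiently $C^1$--close to $\Phi_\tau$ near $\cN$ has a normally attracting invariant manifold $\cN'$, which is $C^1$--close to $\cN$. It is the maximal invariant set in a fixed neighborhood of $\cN$. The stable fibration gives a continuous open retraction of a neighborhood onto $\cN'$, and each orbit approaches the orbit of its image exponentially.
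\item[(F2)] (\cite{Fen2}.) Consider a smooth slow--fast system with an exponentially stable critical manifold. A normally attracting manifold of the reduced flow persists for small values of the singular parameter. The manifold and the flow on it converge in $C^1$ as this parameter tends to zero.
\end{itemize}

We say that a flow in $\R^n$ \emph{carries} an $\eta$--extension of $f$ if it has a normally attracting manifold on which it is $C^1$--conjugate to such an extension, after a constant rescaling of time. By (F1), this property survives $C^1$--small perturbations.

\subsection{Main results}

\begin{Theorem}[Arbitrary dynamics]\label{MT}
Let $M$, $f$ and $\eta>0$ be given. For every sufficiently large $\nu$ there exist
\begin{itemize}
\item a potential $G\in C^\infty(\bar I)$, a number $\tau>0$ and an $\eta$--extension $\Psi_t$ of $f$;
\item an injective map $\iota:M\times\T^m\to\cX$, continuous with values in $C(\bar I;\R^2)$;
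\item an open set $\cU\subset\cX$ containing the range of $\iota$, and a continuous open map $\pi:\cU\to M\times\T^m$ with $\pi\circ\iota={\rm id}$,
\end{itemize}
such that the following holds.
\begin{enumerate}[(i)]
\item For each $\zeta\in M\times\T^m$, the function $t\mapsto\iota(\Psi_{t/\tau}\zeta)$, $t\in\R$, is a strong solution of \eqref{M1}, \eqref{M2}.
\item Each $[\vr_0,u_0]\in\cU$ generates a unique global strong solution. It is bounded in $H^1$, and for some $C,c>0$,
\[
\big\|[\vr,u](t)-\iota\big(\Psi_{t/\tau}\,\pi[\vr_0,u_0]\big)\big\|_{C(\bar I)}\le Ce^{-ct}.
\]
\end{enumerate}
\end{Theorem}

\begin{Corollary}[Chaos and failure of the ergodic hypothesis]\label{MC}
For every sufficiently large $\nu$ there are $G\in C^\infty(\bar I)$ and a non--empty open set $\cU\subset\cX$ with the following properties.
\begin{enumerate}[(i)]
\item The solutions issued from $\cU$ are global and bounded. They converge to a compact invariant set which contains no stationary state and on which the flow has positive topological entropy.
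\item There is $d_0>0$ such that every non--empty open subset of $\cU$ contains two data whose solutions eventually stay at distance at least $d_0$ in $C(\bar I)$.
\item In either geometry there is a continuous $F:L^1(\Omega)\times W^{-k,2}(\Omega;\R^d)\to[0,1]$ such that, for all data in a dense $G_\delta$ subset of $\cU$, the averages in \eqref{i3} have lower limit $0$ and upper limit $1$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
The dilation $(t,\mathbf x)\mapsto(lt,l\mathbf x)$ multiplies the viscosities by $l$ and preserves the boundary values. Hence both results hold for any given fluid in a sufficiently small domain. A shell in $\R^3$ with $p=a\vr^\gamma$, $\gamma>3/2$, meets the hypotheses of \cite{FFH}, so the ergodic hypothesis as stated there is false.
\end{Remark}

\begin{Remark}
For $d=2,3$, the solutions above solve the full system \eqref{i1}, but attraction is asserted only for data with the same symmetry. The potential is specially constructed, and the oscillations have small amplitude. Genericity in (iii) is meant in the sense of Baire.
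\end{Remark}

The proof reduces \eqref{M1} to the scalar equation
\begin{equation}\label{M3}
\cP\Big(\frac{\rm d}{{\rm d}t}\Big)y=y^2,
\end{equation}
where $\cP$ is a monic real polynomial of degree $n$. We regard \eqref{M3} as a vector field $X$ in the variables $Z=(y,\dot y,\dots,y^{(n-1)})$. The following result is proved in the Appendix.

\begin{Proposition}\label{MP}
For any $M,f,\eta$ there is $\cP$, of degree $n\geq2$, such that \eqref{M3} carries an $\eta$--extension of $f$.
\end{Proposition}

\section{Stationary problem}\label{S}

A \emph{profile} is a positive function $\bu\in C^\infty(\bar I)$ with $\bu(x_0)=U_0$, $\bu(x_1)=U_1$. Put $\br=\vr_bU_0/\bu$. Then $[\br,\bu]$ is a stationary solution for the potential given by
\[
\px G=\px\big(\tfrac12\beta\bu^2\big)+\br^{-1}\big(\px p(\br)-\nu\px^2\bu\big).
\]
So we may choose the profile instead of $G$. Write $\vr=\br(1+r)$, $u=\bu(1+v)$, and let $P''(\vr)=p'(\vr)/\vr$. The problem becomes
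\begin{equation}\label{S1}
\begin{split}
\pt r&=-\bu\,\px(r+v+rv),\\
\beta\bu\,\pt v&=\frac{\nu}{\br}\left(\frac{\px^2u}{1+r}-\px^2\bu\right)-\px\Big(\tfrac12\beta(u^2-\bu^2)+P'(\vr)-P'(\br)\Big),
\end{split}
\end{equation}
with $r(x_0)=v(x_0)=v(x_1)=0$. The linearized eigenvalue equations are
\begin{equation}\label{S2}
\begin{split}
\lambda r+\bu\,\px(r+v)&=0,\\
\px^2(\bu v)-r\,\px^2\bu&=\nu^{-1}\br\,\big[\lambda\beta\bu v+\px\big(\beta\bu^2v+p'(\br)r\big)\big].
\end{split}
\end{equation}
We introduce two shooting functions.
\begin{itemize}
\item $D(\lambda)=v(x_1)$, where $[r,v]$ solves \eqref{S2} with $r=v=0$, $\px v=1$ at $x_0$. This is an entire function whose zeros are the eigenvalues.
\item $\Phi(y)=v(x_1)$, where $[r,v]$ is the stationary solution of the equations \eqref{S1} with $r=v=0$, $\px v=y$ at $x_0$. It is defined for small $y$, and $\Phi'(0)=D(0)$.
\end{itemize}
Both depend continuously on $\nu^{-1}\ge0$, so the value $\nu=\infty$ is allowed.

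\begin{Proposition}\label{SP}
Let $\cP$ be a monic real polynomial of degree $n\ge2$, and let $\nu$ be sufficiently large. Then there are a sequence $\ep\to0+$ and profiles $\bu_\ep\to\bu_*$ in $C^\infty(\bar I)$ such that:
\begin{enumerate}[(a)]
\item $D_*$ has a zero of order exactly $n$ at $0$, and no other zero with $\Re\lambda\ge0$;
\item the $n$ zeros of $D_\ep$ that tend to $0$ are the roots of $\cP(\lambda/\ep)$;
\item $\Phi_*''(0)\ne0$.
\end{enumerate}
\end{Proposition}

The rest of this section contains the proof.

\subsection{Versal families}

Let $\Delta\subset\mathbb C$ be an open disc of radius less than $1$ and $\mathbb B\subset\R^n$ a closed ball, both centered at $0$. Put $\Sigma=\bar\Delta\cup\{\Re\lambda\ge0\}$. A continuous family $D_\mu$, $\mu\in\mathbb B$, of entire functions that are real on $\R$ is called \emph{versal} if:
\begin{itemize}
\item each $D_\mu$ has exactly $n$ zeros in $\Sigma$, counted with multiplicity, and they lie in $\Delta$;
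\item the $n$ lower coefficients of the monic polynomial with these zeros define a map $\mathbb B\to\R^n$ that does not vanish on $\partial\mathbb B$ and has non--zero degree.
\end{itemize}
The range of this map then contains a neighborhood of $0$. Rouch\'e's theorem and the stability of the degree give the following principle.

\begin{itemize}
\item[(V)] Suppose that a sequence of families converges to a versal family, uniformly on compact subsets of $\mathbb B\times\Sigma$, and that their zeros in $\Sigma$ stay bounded. Then they are eventually versal.
\end{itemize}

Take $\varphi\in C_c^\infty(0,1/n)$ with $\varphi\ge0$ and $\int\varphi=1$. Denoting the Laplace transform by a hat, we set
\[
F_\mu(\lambda)=\big(1-\hat\varphi(\lambda)\big)^n+\hat\varphi(\lambda)\sum_{j=0}^{n-1}\mu_j\lambda^j=1+\hat k_\mu(\lambda).
\]
The functions $k_\mu$ are smooth and supported in a fixed interval $[s_*,s^*]\subset(0,1)$. In $\Re\lambda\ge0$, the function $1-\hat\varphi$ vanishes only at $0$, where it has a simple zero. At $\mu=0$, the derivative of the coefficient map is triangular and invertible. Hence $F_\mu$ is versal if $\Delta$ and then $\mathbb B$ are small. We fix them, with $|\mu_0|<1$ on $\mathbb B$.

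\subsection{Infinite viscosity}

Let $\nu=\infty$. We use the travel time $s=\int_{x_0}^x\bu^{-1}$ as independent variable and denote ${\rm d}/{\rm d}s$ by a prime. Put $\kappa=\px\bu=\bu'/\bu$ and $w=v'$. Then \eqref{S2} reads
\begin{equation}\label{S3}
r'+\lambda r=-w,\qquad (\bu w)'=-\bu\,\kappa'\,(v-r).
\end{equation}
Conversely, a function $\kappa$ determines $\bu=U_0\exp\int_0^s\kappa$, and stopping at a point $s_1$ with $\bu(s_1)=U_1$ gives a profile on some interval. A dilation maps this interval onto $I$ and multiplies the zeros of $D$ by a positive constant. We may therefore ignore the length for now. We also normalize $w(0)=K$, where $K$ is a large number fixed below.

The equations make sense for $\kappa$ of bounded variation, in the form
\[
v=\int_0^sw,\qquad r=-\int_0^se^{-\lambda(s-\sigma)}w(\sigma)\D\sigma,\qquad \bu w=U_0K-\int_0^s\bu\,(v-r)\D\kappa .
\]
By Gronwall's lemma, $w$ is bounded in $BV$ uniformly for $\Re\lambda\ge-1$. Integrate by parts in the formula for $r$, and use $(\kappa v+w)'=\kappa'r$ and $(\bu v)'=\bu(\kappa v+w)$. This gives
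\begin{equation}\label{S4}
|r(s)|+\Big|v(s)-\frac{K}{\bu(s)}\int_0^s\bu\Big|\le\frac{C}{1+|\lambda|}\qquad(\Re\lambda\geq-1).
\end{equation}
The constant is uniform as long as $K$, $s$ and the $BV$ norm of $\kappa$ are bounded.

We build $\kappa=\kappa_\mu$ in three steps. All estimates are uniform in $\mu\in\mathbb B$ and $\Re\lambda\ge-1$.

\medskip\noindent\emph{Step 1: acceleration.} Put $\theta=U_0/U_1$, $c_\mu=(1+\theta)/(2-\mu_0)$ and $k=-c_\mu k_\mu/\theta$. On $[0,1]$ define $\kappa$ by
\[
\kappa(0)=K,\qquad \kappa'(s)=Ke^{-Ks}k(s).
\]
As $K\to\infty$, we have $\kappa=K+O(e^{-Ks_*})$ and $\bu=U_0e^{Ks}(1+o(1))$. Therefore
\[
\frac{\bu w}{U_0K}=1-\int_0^s(1+o(1))\,k\,(v-r).
\]
The left--hand side equals $1$ on $[0,s_*]$. It is bounded on $[0,1]$ by Gronwall's lemma, because $\int_0^1K/\bu$ is bounded. It follows that $\|w-Ke^{-Ks}\|_{L^1(0,1)}\to0$. Hence $v\to1$ uniformly on $[s_*,1]$, and
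\[
\int_0^1kr=-\int_0^1w(\sigma)\int_0^\infty k(\sigma+t)e^{-\lambda t}\D t\D\sigma\to-\hat k(\lambda).
\]
With $\Gamma=(\bu(1)/U_1-1)/K>0$, we obtain
\begin{equation}\label{S5}
D^K(\lambda):=v(1)+\Gamma w(1)\ \to\ 1+\theta\big(1-\hat k(0)-\hat k(\lambda)\big)=c_\mu F_\mu(\lambda).
\end{equation}
We fix $K$ so large that three properties hold: $D^K$ is versal; $\Re D^K$ is bounded below by a positive constant for large $|\lambda|$; and $v>0$ on $(0,1]$ when $\lambda=0$.

\medskip\noindent\emph{Step 2: deceleration.} We would like to continue with $\kappa=-K$. The resulting jump of $\kappa$ would cause a jump of $w$, which we cancel by a thin layer. Let $\kappa_1=\kappa(1-)$. For large $B$ set
\[
h=\frac{\kappa_1+K}{B^2},\qquad \kappa=B\ \text{ on }(1,1+h),\qquad \kappa=-K\ \text{ on }(1+h,s_1).
\]
Below, $w(1)$ is the left limit, and $q=v(1)-r(1)$. By \eqref{S3},
\[
w(s)=w_+e^{-B(s-1)}\ \text{ on }(1,1+h),\qquad w_+=w(1)-(B-\kappa_1)q .
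\]
With $\Theta(z)=(1-e^{-z})/z$, it follows that
\begin{align*}
v(1+h)&=v(1)+w_+\frac{1-e^{-Bh}}{B}=v(1)+O(B^{-1}),\\
r(1+h)&=e^{-\lambda h}r(1)-w_+\big(h\,\Theta(\lambda h)+O(Bh^2)\big).
\end{align*}
Just after the second jump, $w$ takes the value
\begin{align*}
w_2&=w_+e^{-Bh}+(B+K)(v-r)(1+h)\\
&=w_+\big(1+Bh\,\Theta(\lambda h)+O(B^{-2})\big)+(B+K)q+(B+K)(1-e^{-\lambda h})r(1).
\end{align*}
The last term is $O(Bh)$ by \eqref{S4}. Since $B^2h=\kappa_1+K$, we get
\[
w_2=w(1)+(\kappa_1+K)\big(1-\Theta(\lambda h)\big)q+O(B^{-1}).
\]
On $(1+h,s_1)$ the product $\bu w$ is constant. Thus $v(s_1)=v(1+h)+w_2\big(\bu(1+h)/U_1-1\big)/K$, that is,
\begin{equation}\label{S6}
D(\lambda)=D^K(\lambda)+\Gamma(\kappa_1+K)\big(1-\Theta(\lambda h)\big)q+O(B^{-1}).
\end{equation}
In particular, $D\to D^K$ locally uniformly as $B\to\infty$. For $\Re\lambda\ge0$ we have $|\Theta(\lambda h)|\le1$, so $1-\Theta$ is bounded and has non--negative real part. By \eqref{S4}, $q$ tends to a positive number as $|\lambda|\to\infty$. Hence, for large $B$, $\Re D>0$ in the right half--plane outside a disc independent of $B$. By (V), we can fix $B$ so that $D$ is versal. We also take $B$ so large that $v>0$ on $(0,1+2h]$ when $\lambda=0$.

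\medskip\noindent\emph{Step 3: smoothing.} We mollify $\kappa$, after extending it by constants, and redefine $s_1$ by $\bu(s_1)=U_1$. The $BV$ norm stays bounded, and the measures ${\rm d}\kappa$ converge weakly. For bounded $\lambda$ the functions $r,v$ are equi--Lipschitz, so they converge uniformly. The zeros of $D$ in $\Sigma$ stay bounded by \eqref{S4}. By (V), a sufficiently fine mollification gives a versal family of smooth profiles, continuous in $\mu$ with values in $C^\infty$. It still has $v>0$ on $(0,1+2h]$ for $\lambda=0$, and $\kappa$ is constant on $[1+2h,s_1]$.

\subsection{The quadratic term}

Still for $\nu=\infty$, we claim that
\begin{equation}\label{S7}
D_\mu(0)=0\quad\Longrightarrow\quad\Phi_\mu''(0)\ne0 .
\end{equation}
A stationary solution satisfies $r=(1+v)^{-1}-1$ and $(\bu v')'=\bu\kappa'(r-v)$. Expanding $v=yv_1+y^2v_2+\dots$ gives
\[
(\bu v_1')'=-2\bu\kappa'v_1,\qquad(\bu v_2')'=-2\bu\kappa'v_2+\bu\kappa'v_1^2,\qquad v_2(0)=v_2'(0)=0.
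\]
The function $v_1$ is positive on $(0,1+2h]$ and monotone afterwards. If $v_1(s_1)=0$, it is therefore positive on $(0,s_1)$. Green's formula then yields
\[
-U_1v_1'(s_1)v_2(s_1)=\int_0^{s_1}\bu\kappa'v_1^3=-\frac12\int_0^{s_1}(\bu v_1')'v_1^2=\int_0^{s_1}\bu\,v_1(v_1')^2>0,
\]
which proves \eqref{S7}.

\subsection{Finite viscosity}

We now dilate the profiles to $I$. This multiplies the zeros by a positive continuous factor $l_\mu$. Let $D_{\nu,\mu}$ be the shooting function of the resulting profile. Then $D_{\nu,\mu}(l_\mu\,\cdot)$ converges locally uniformly to a versal family as $\nu\to\infty$.

To apply (V), suppose there are eigenfunctions $[r_j,v_j]$ with $\nu_j\to\infty$, $\Re\lambda_j\ge0$, $|\lambda_j|\to\infty$ and $\|\px(\bu v_j)\|_{L^2}=1$. The first equation in \eqref{S2} shows that $r_j$ is bounded in $L^\infty$ and $\lambda_jr_j$ is bounded in $H^{-1}$. So $r_j\rightharpoonup0$ in $L^2$, while $v_j$ is precompact in $L^2$. Testing the second equation with $\bu v_j$ and taking real parts gives
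\[
1+\nu_j^{-1}\Re\lambda_j\int_I\beta\br\,|\bu v_j|^2\le\Big|\int_Ir_j\,\overline{v_j}\,\bu\,\px^2\bu\Big|+O(\nu_j^{-1})\to0,
\]
a contradiction.

Thus $D_{\nu,\mu}(l_\mu\,\cdot)$ is versal for large $\nu$. By compactness of $\mathbb B$, \eqref{S7} also holds for large $\nu$. For each small $\ep'>0$, choose $\mu$ such that the zeros of $D_{\nu,\mu}(l_\mu\,\cdot)$ in $\Sigma$ are the roots of $\cP(\lambda/\ep')$, and put $\ep=l_\mu\ep'$. A subsequence along which $\mu$ converges has all the properties stated in Proposition \ref{SP}. \qed

\section{Reduction to finite dimensions}\label{R}

We fix $\cP$ from Proposition \ref{MP}, and then $\nu$, $\bu_\ep$, $\bu_*$ from Proposition \ref{SP}. We study \eqref{S1} with $\bu=\bu_\ep$. Put
\[
W=[r,v],\qquad H=L^2(I;\R^2),\qquad V=\{W\in H^1\times H^1_0:\ r(x_0)=0\}.
\]
The second equation of \eqref{S1} has the form
\begin{equation}\label{R1}
\pt v=a(x,r)\px^2v+b(x,W)\cdot\px W+b_0(x,W),\qquad a>0,\quad b_0(x,0)=0,
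\end{equation}
with smooth coefficients. Since the transport equation loses a derivative, we bound solutions in $V$ and their differences in $H$. All constants below are independent of $\ep$.

\subsection{The linearized operator}

Let $\A_\ep$ and $\A$ be the linearizations of \eqref{S1} about $\bu_\ep$ and $\bu_*$. They act in $H$, with domain $\{W\in V:v\in H^2\}$. Their adjoints have the domain
\[
D(\A^*)=\{\psi\in H^1\times(H^2\cap H^1_0):\ \psi_1(x_1)=0\}.
\]
Let $\langle\cdot,\cdot\rangle_N$ be the scalar product with weight $e^{-Nx}$. Integration by parts gives
\[
2\langle\A W,W\rangle_N\le-\int_Ie^{-Nx}\big((cN-C)r^2+c|\px v|^2\big)+C_N\|v\|_{L^2}^2,
\]
with $c,C>0$ independent of $N$. The boundary term at $x_1$ has a good sign and has been dropped. Fix $N$ large and expand $v$ in Dirichlet eigenfunctions. We find finitely many $\chi_j\in D(\A^*)$ such that
\begin{equation}\label{R2}
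2\langle\A W,W\rangle_N\le-2\|W\|_N^2-c\|v\|_{H^1}^2+C\sum_j\langle W,\chi_j\rangle^2 .
\end{equation}

The resolvent equation is a boundary value problem for ordinary differential equations, solvable whenever $D_*(\lambda)\ne0$. So $\A$ is a finite rank perturbation of the generator of an exponentially stable semigroup. Consequently $e^{t\A}$ is quasi--compact, see \cite[Section V.3]{EN}.

An eigenfunction is determined by $\px v(x_0)$, so the eigenvalues are geometrically simple. Jordan chains are obtained by differentiating the shooting solution in $\lambda$, so the algebraic multiplicity equals the order of the zero of $D$. Let $\Pi$ be the spectral projection of $\A$ at $0$, and put $\Pi^s=1-\Pi$, $\cE=\operatorname{Ran}\Pi$. By Proposition \ref{SP}(a), $\A|_\cE$ is a single nilpotent block of size $n$, and
\begin{equation}\label{R3}
\|e^{t\A}\Pi^s\|\le Ce^{-\vartheta t}\qquad\text{for some }\vartheta\in(0,1/2).
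\end{equation}

The projections $\Pi_\ep$ of $\A_\ep$ onto the $n$ small eigenvalues converge to $\Pi$. Take a cyclic vector $E_n$ of $\A|_\cE$, and write $\ep^n\cP(\lambda/\ep)=\lambda^n+\sum_{j<n}a_j^\ep\lambda^j$. Define
\[
E_n^\ep=\Pi_\ep E_n,\qquad E^\ep_{j-1}=\A_\ep E_j^\ep+a^\ep_{j-1}E_n^\ep\quad(j=n,\dots,2).
\]
In this basis $\A_\ep|_{\operatorname{Ran}\Pi_\ep}$ is the companion matrix $J_\ep$ of $\ep^n\cP(\lambda/\ep)$. Let $\psi_j^\ep$ be the dual basis of $\operatorname{Ran}\Pi_\ep^*$. These functions solve ordinary differential equations, so they are smooth and converge in $C^\infty$ to limits $E_j$, $\psi_j$. Moreover, $\ker\A=\R E_1$ and $\operatorname{Ran}\A=\psi_n^\perp$.

\subsection{A priori estimates}

\begin{Lemma}\label{L1}
There is $\delta_0>0$ such that a strong solution with $\|W\|_V\le\delta_0$ on $[0,t]$ satisfies
\[
\|W(t)\|_V^2+\int_0^te^{s-t}\|\px^2v\|_{L^2}^2\D s\le Ce^{-t}\|W(0)\|_V^2+C\int_0^te^{s-t}\|W\|_H^2\D s .
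\]
\end{Lemma}

\begin{proof}
The function $q=\px r$ solves
\[
\pt q+\px(uq)=-\px\big(\bu(1+r)\px v\big),\qquad q(x_0)=-\px v(x_0).
\]
Multiply this by $2e^{-Nx}q$, and multiply \eqref{R1} by $-2e^{-Nx}\px^2v$. With $c,C$ independent of $N$, we get
\begin{align*}
\frac{\rm d}{{\rm d}t}\|q\|_N^2+(cN-C)\|q\|_N^2&\le\|\px^2v\|_N^2+C_N\|\px v\|_{L^\infty}^2+C_N\|\px v\|_{L^\infty}\|q\|_{L^2}^2,\\
\frac{\rm d}{{\rm d}t}\|\px v\|_N^2+c\|\px^2v\|_N^2&\le C\|q\|_N^2+C_N\big(\|\px v\|_{L^2}^2+\|W\|_H^2\big).
\end{align*}
Add $3/c$ times the second inequality to the first, and fix $N$ large. The terms containing $\px v$ are absorbed by means of $\|\px v\|^2_{L^\infty}\le\gamma\|\px^2v\|^2_{L^2}+C_\gamma\|v\|_{L^2}^2$, with $\gamma$ and $\delta_0$ small. Integration in time gives the claim.
\end{proof}

Local strong solutions are obtained by the usual iteration, cf.\ \cite{VZ}. One solves the transport equation along characteristics and then the linear parabolic equation. The iterates are bounded in the norm of Lemma \ref{L1} and contract in the norm of \eqref{R4} below. By continuation, for any $T$, data small in $V$ generate a unique solution $W(t)=S_tW(0)$ on $[0,T]$, and
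\[
\sup_{[0,T]}\|W\|_V+\|\px^2v\|_{L^2(0,T;L^2)}\le C_T\|W(0)\|_V .
\]

\begin{Lemma}\label{L2}
Let $W,W'$ be two solutions. Suppose that $\|W(0)\|_V$, $\|W'(0)\|_V$ and $\|\bu_\ep-\bu_*\|_{C^3}$ are at most $\gamma$, where $\gamma\le\gamma_0(T)$. Then $Y=W-W'$ satisfies, for $0\le t\le T$,
\begin{align}
\|Y(t)\|_H+\|Y_2\|_{L^2(0,T;H^1)}&\le C_T\|Y(0)\|_H,\label{R4}\\
\|\Pi Y(t)-e^{t\A}\Pi Y(0)\|_H&\le C_T\gamma\|Y(0)\|_H,\label{R5}\\
\|\Pi^sY(t)\|_H&\le C_1e^{-\vartheta t}\|\Pi^sY(0)\|_H+C_T\gamma\|Y(0)\|_H,\label{R6}
\end{align}
where $C_1$ does not depend on $T$.
\end{Lemma}

\begin{proof}
In one dimension, $H^1$ is an algebra of multipliers on $H^{-1}$, and $L^1\subset H^{-1}$. Subtracting the equations, we therefore obtain
\begin{equation}\label{R7}
\pt Y=\A Y+\mathcal R(t)Y,\qquad \mathcal RY=\big[-\px(\alpha Y_1)+F_1,\ F_2\big].
\end{equation}
Here $\alpha=u-\bu_*$ vanishes at both ends of $I$, and $F_1,F_2$ are linear in $Y$. For a function $\omega$ with $\|\omega\|_{L^2(0,T)}\le C_T\gamma$, we have
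\[
\|\alpha\|_{W^{1,\infty}}\le\omega(t),\qquad\|F_1\|_{L^2}+\|F_2\|_{H^{-1}}\le C_T\gamma\|Y_2\|_{H^1}+\omega(t)\|Y\|_H .
\]
For instance, the term $(a(x,r)-a(x,r'))\px^2v'$ is bounded in $L^1$ by $C\|\px^2v'\|_{L^2}\|Y_1\|_{L^2}$. Integrating by parts in the term with $\alpha$, we get for small $\gamma$
\begin{equation}\label{R8}
2\langle\mathcal RY,Y\rangle_N\le\tfrac c2\|Y_2\|_{H^1}^2+\tilde\omega(t)\|Y\|_N^2,\qquad\int_0^T\tilde\omega\le1 .
\end{equation}
Together with \eqref{R2} and Gronwall's lemma, this gives \eqref{R4}.

If $\psi\in D(\A^*)$, then $e^{t\A^*}\psi$ is bounded in $H^1\times H^1_0$ on $[0,T]$. Duhamel's formula and \eqref{R4} yield
\begin{equation}\label{R9}
\big|\langle Y(t)-e^{t\A}Y(0),\psi\rangle\big|\le C_{T,\psi}\,\gamma\,\|Y(0)\|_H .
\end{equation}
The choice $\psi=\psi_j$ proves \eqref{R5}.

Finally, let $Y^s=Y-e^{t\A}\Pi Y(0)$. It solves \eqref{R7} with the additional source $\mathcal R\,e^{t\A}\Pi Y(0)$. As $\cE$ consists of smooth functions, the norm of this source in $L^2(0,T;L^2\times H^{-1})$ is at most $C_T\gamma\|Y(0)\|_H$. By \eqref{R3} and \eqref{R9},
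\[
|\langle Y^s(t),\chi_j\rangle|\le Ce^{-\vartheta t}\|\Pi^sY(0)\|_H+C_T\gamma\|Y(0)\|_H .
\]
Inserting this in \eqref{R2} and using \eqref{R8} for $Y^s$, we obtain \eqref{R6}.
\end{proof}

\begin{Lemma}\label{L3}
Let $W$ be as in Lemma \ref{L2}. There are linear operators $\mathcal L_t$ on $H$, depending only on $W$ and obeying \eqref{R4}--\eqref{R6}, with the following property. Suppose that $W_j,W_j'$ are as in Lemma \ref{L2}, that their initial values tend to $W(0)$ in $H$, and that $(W_j-W_j')(0)/t_j\rightharpoonup Y_0$ for some $t_j>0$. Then
\[
(W_j-W_j')(t)/t_j\rightharpoonup\mathcal L_tY_0\quad\text{in }H,\qquad 0\le t\le T.
\]
\end{Lemma}

\begin{proof}
By \eqref{R4} and the bound in $V$, both $W_j$ and $W_j'$ converge to $W$ uniformly on $[0,T]\times\bar I$. The quotients are bounded in the norm of \eqref{R4}, and their time derivatives are bounded in $L^2(0,T;H^{-1})$. Write \eqref{M1} in terms of $\pt\vr$ and $\pt(\vr u)$. Every nonlinear term is then a function of $(x,\vr,u)$ or a derivative of such a function. We may therefore pass to the weak limit, and any limit $Y$ solves the equations linearized about $W$.

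Since $u\in H^1((0,T)\times I)$, its product with a test function is admissible in the linearized continuity equation. This brings the linearized system to the form \eqref{R7} with $W'=W$. The component $Y_1$ solves a transport equation with velocity in $L^2(0,T;W^{1,\infty})$, source in $L^2$ and zero inflow value. It is thus given by the method of characteristics, and the energy estimate \eqref{R4} applies to $Y$. Hence $Y$ is unique and depends linearly on $Y_0$. Every $Y_0\in H$ is a strong limit of such initial quotients, and \eqref{R4}--\eqref{R6} pass to the limit.
\end{proof}

\subsection{An invariant graph}

Put $\delta=R_0\ep^n$, where the constant $R_0$ is chosen in Section \ref{RE}. Take $\sigma=\sigma(\ep)\to0$ such that $\sigma^2\ge\|\bu_\ep-\bu_*\|_{C^3}$ and $\delta/\sigma^2\to0$. The convex set
\[
\cB=\{w\in\Pi^sV:\ \|w\|_H\le\sigma\delta,\ \|w\|_V\le\sigma^2\}
\]
is complete in the metric of $H$. For $\xi\in\cE$ of size $O(\delta)$, $w\in\cB$ and $0\le t\le T$, Lemmas \ref{L1} and \ref{L2} (with $W'=0$) give, after enlarging $C_1$,
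\begin{equation}\label{R10}
\begin{split}
\|\Pi^sS_t(\xi+w)\|_H&\le C_1e^{-\vartheta t}\|w\|_H+C_T\sigma^2\delta,\\
\|\Pi^sS_t(\xi+w)\|_V&\le C_1e^{-\vartheta t}\|w\|_V+C_T\delta .
\end{split}
\end{equation}
Fix $T$ with $C_1e^{-\vartheta T}\le1/4$. Since $\A|_\cE$ is nilpotent, there is a Euclidean norm $|\cdot|$ on $\cE$ with $|e^{\pm T\A}|\le1.1$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Define
\[
\tilde S(\xi+w)=e^{T\A}\xi+\chi(|\xi|/\delta)\big(S_T(\xi+w)-e^{T\A}\xi\big).
\]
For small $\ep$, \eqref{R10} shows that $\tilde S$ maps $\cE+\cB$ into itself. Let $\dot\xi+\dot w$ be the difference of two points, and $\dot\xi_1+\dot w_1$ the difference of their images. By Lemma \ref{L2},
\begin{equation}\label{R11}
|\dot\xi_1-e^{T\A}\dot\xi|\le C\sigma^2\big(|\dot\xi|+\|\dot w\|_H\big),\qquad\|\dot w_1\|_H\le C\sigma|\dot\xi|+\tfrac13\|\dot w\|_H .
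\end{equation}

By \eqref{R11}, the graph transform preserves the class of maps $\cE\to\cB$ with Lipschitz constant at most $2C\sigma$ in $H$. It is a contraction there for the uniform metric. Let $g$ be its fixed point. It has the following properties.
\begin{itemize}
\item The induced map $R(\xi)=\Pi\tilde S(\xi+g(\xi))$ is a homeomorphism of $\cE$, and $\operatorname{Lip}R^{\pm1}\le1.2$.
\item The distance $\|\Pi^sW-g(\Pi W)\|_H$ is at least halved by each application of $\tilde S$. Thus the graph contains every set $\mathcal C\subset\cE+\cB$ with $\tilde S\mathcal C=\mathcal C$. In particular, $g(0)=0$.
\item By \eqref{R10},
\begin{equation}\label{R12}
\|g\|_H\le C\sigma^2\delta,\qquad\|g\|_V\le C\delta .
\end{equation}
\end{itemize}

\noindent\emph{Asymptotic phase.} For $W\in\cE+\cB$, the points $\xi_k=\Pi\tilde S^kW$ satisfy $|\xi_{k+1}-R\xi_k|\le C\sigma^3\delta\,2^{-k}$. Hence $\pi_0(W)=\lim R^{-k}\xi_k$ exists and is continuous, and
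\begin{equation}\label{R13}
\big\|\tilde S^kW-({\rm id}+g)\big(R^k\pi_0W\big)\big\|_H\le C\sigma\delta\,2^{-k}.
\end{equation}
Consider two distinct points $\xi+w$, $\xi'+w$ with the same $w$. By \eqref{R11}, the differences of their iterates stay in the cone $\|\dot w\|_H\le|\dot\xi|$. So they have size at least $c\,(1.2)^{-k}|\xi-\xi'|$, and by \eqref{R13} the two points have different phases. By invariance of domain, $\xi\mapsto\pi_0(\xi+w)$ is open. Therefore $\pi_0$ is open on the interior of $\cE+\cB$ in $V$.

\medskip\noindent\emph{Smoothness.} Let $\xi_j\ne\xi_j'$ tend to $\xi$, with $(\xi_j-\xi_j')/|\xi_j-\xi_j'|\to e$. Follow both points backwards on the graph. After $k$ steps, their difference divided by $|\xi_j-\xi'_j|$ is bounded by $C(1.2)^k$. Along a subsequence, these quotients have weak limits $Y_{-k}$, with $\Pi Y_0=e$. By Lemma \ref{L3}, the limits satisfy a linear recursion that depends only on $\xi$ and obeys \eqref{R11}.

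Such a sequence is determined by $e$. Indeed, for the difference of two of them put
\[
a=\sup_k(2/3)^k|\Pi Y_{-k}|,\qquad b=\sup_k(2/3)^k\|\Pi^sY_{-k}\|_H .
\]
Then \eqref{R11} gives $a\le0.8\,a+C\sigma^2b$ and $b\le C\sigma a+b/2$, so $a=b=0$.

Thus the difference quotients of $g$ converge weakly, and the limit is linear in $e$. By Lemma \ref{L3}, the same holds for $W(t)=S_t(\xi+g(\xi))$. Since these functions also converge uniformly, the map
\[
\xi\mapsto\int_I\mathfrak f\big(x,W(t,x)\big)\D x,\qquad |\xi|<2\delta,\quad 0\le t\le T,
\]
is strictly differentiable at each point for any smooth $\mathfrak f$. Hence it is of class $C^1$.

\subsection{The reduced equation}\label{RE}

We use the coordinates
\[
z_j(W)=\big\langle[r,(1+r)v],\psi_j^\ep\big\rangle .
\]
They are affine in $\vr$ and $\vr u$, because $\vr(u-\bu)=\vr_bU_0(1+r)v$. Write \eqref{M1} in terms of $\pt\vr$ and $\pt(\vr u)$, and move all derivatives onto $\psi_j^\ep$. The boundary terms are constant, since $\psi_j^\ep\in D(\A^*)$. We obtain
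\begin{equation}\label{R14}
\dot z=J_\ep z+\mathbf n_\ep(W),\qquad\mathbf n_\ep(W)=\int_I\mathfrak n_\ep(x,W)\D x .
\end{equation}
Here $\mathfrak n_\ep$ is smooth, vanishes to second order at $W=0$, and converges in $C^3$ to a limit $\mathfrak n_*$.

Let $c_*$ be the coefficient of $y^2$ in the $n$--th component of $\mathbf n_*(yE_1)$. We claim that $c_*\ne0$. Since $\A E_1=0$, we have $c_*=\langle Q(E_1),\psi_n\rangle$, where $Q$ is the quadratic part of the right--hand side of \eqref{S1}, solved for $\pt W$. If $c_*=0$, then $\A W_2=-Q(E_1)$ for some $W_2\in D(\A)$. The function $yE_1+y^2W_2$ satisfies all boundary conditions and solves the stationary equations up to $O(y^3)$. This gives $\Phi_*(y)=O(y^3)$, contrary to Proposition \ref{SP}(c).

Identify $\cE$ with $\R^n$ through the basis $E_j$. The map $\xi\mapsto z(\xi+g(\xi))$ is $C^1$ for $|\xi|<2\delta$, fixes $0$, and has derivative ${\rm Id}+o(1)$. So $z$ is a coordinate on the graph. Rescale it by
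\[
Z_j=c_*\,\ep^{1-n-j}z_j .
\]
Let $\cN$ be the manifold of Proposition \ref{MP}, and let $\mathcal K$ be a closed ball containing it in its interior. We choose $R_0$ so that $Z\in\mathcal K$ implies $|\xi|\le\delta/2$. Denote by $\cW(Z)$ the corresponding point of the graph.

Let $W(t)=S_t\cW(Z)$, with $Z\in\mathcal K$ and $0\le t\le T$. We have $z_j=o(\ep^n)$ for $j\ge2$, and $\operatorname{Lip}g\to0$. Lemmas \ref{L1}--\ref{L3} therefore give $\|W(t)\|_{L^\infty}\to0$ and
\[
W(t)=z_1E_1+o(\ep^n),\qquad\partial_{z_l}W(t)=e^{t\A}E_l+o(1)\qquad\text{in }H,
\]
where $z$ denotes the initial coordinates. The components $\mathbf n_j$ of $\mathbf n_\ep(W(t))$ consequently satisfy
\[
\mathbf n_j=O(\ep^{2n}),\quad\partial_{z_l}\mathbf n_j=O(\ep^n),\quad\mathbf n_n=c_*z_1^2+o(\ep^{2n}),\quad\partial_{z_1}\mathbf n_n=2c_*z_1+o(\ep^n).
\]
In the rescaled form of \eqref{R14}, the $j$--th nonlinear term is $O(\ep^{n+1-j})$, and its derivative in $Z_l$ is $O(\ep^{n+l-j})$. The first is $o(\ep)$ unless $j=n$, and the second is $o(\ep)$ unless $(j,l)=(n,1)$. The linear part becomes $\ep$ times the companion matrix of $\cP$. Integrating in time, we arrive at
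\begin{equation}\label{R15}
Z\big(S_t\cW(Z)\big)=Z+\ep t\,X(Z)+o(\ep)\qquad\text{in }C^1(\mathcal K),\ \text{ uniformly for }0\le t\le T,
\end{equation}
where $X$ is the vector field of \eqref{M3}.

\subsection{Proof of Theorem \ref{MT}}

In the coordinate $Z$, formula \eqref{R15} says that $R$ is an Euler step for $X$, up to an error $o(\ep)$ in $C^1$. Iterating it, we see that $Z\circ S_{t/\ep}\circ\cW$ converges in $C^1$ near $\cN$ to the time $t$ map of $X$, uniformly for bounded $t\geq0$. Apply (F1) to $R^k$ with $k=\lfloor1/(\ep T)\rfloor$. We obtain a manifold $\cN_\ep$ converging to $\cN$ in $C^1$. It is invariant under $R$, because $R\cN_\ep$ is an $R^k$--invariant set close to $\cN$.

Put $\mathcal M=\cW(\cN_\ep)$, so that $S_T\mathcal M=\mathcal M$. Let $0\le t\le T$. By \eqref{R10}, \eqref{R12} and \eqref{R15}, the set $S_t\mathcal M$ lies in the part of $\cE+\cB$ where $\tilde S=S_T$. It is invariant under $S_T$, so it lies on the graph. Its $Z$--coordinates are close to $\cN$, and maximality gives $S_t\mathcal M\subset\mathcal M$. Hence $S_t$ defines a flow on $\mathcal M$.

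Parametrize $\cN_\ep$ by $M\times\T^m$, $C^1$--close to the parametrization of $\cN$. For small $\ep$, the convergence above shows that the flow on $\mathcal M$ is an $\eta$--extension of $f$ after rescaling time. Composing the parametrization with $\cW$ defines $\iota$, which is continuous in $H$, bounded in $V$, and hence continuous in $C(\bar I)$. This proves (i).

Let $\mathcal O$ be an open neighborhood of $\cN_\ep$ on which the retraction of (F1) is defined, and whose forward orbits under $R$ stay in $\mathcal K$. Define
\[
\cU=\{W\in\operatorname{int}_V(\cE+\cB):\ \pi_0(W)\in\mathcal O\},
\]
and let $\pi$ be $\pi_0$ followed by the retraction. The set $\cU$ is open and contains $\mathcal M$ by \eqref{R12}. The map $\pi$ is continuous and open. By \eqref{R13}, orbits from $\cU$ stay in the region $|\xi|\le\delta$, so they are orbits of $S_T$. They converge exponentially in $H$ to the orbit of their phase. Estimate \eqref{R4} covers the intermediate times, and interpolation with the bound in $V$ gives uniform convergence. This proves (ii). \qed

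\section{Chaos and time averages}\label{C}

We prove Corollary \ref{MC}. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\Lambda^{\pm1}$, where $\Lambda\approx2.62$. Let $q_\pm$ be linear coordinates along its eigenvectors. We apply Theorem \ref{MT} to the suspension
\[
M=\big((\R^2/\mathbb Z^2)\times\R\big)\big/\{(q,s+1)\sim(Aq,s)\},\qquad f=\partial_s,
\]
with $\eta$ small. Equip $M$ with the metric $\Lambda^{2s}{\rm d}q_+^2+\Lambda^{-2s}{\rm d}q_-^2+{\rm d}s^2$. In the associated orthonormal frame,
\[
D\Psi_1=\operatorname{diag}(\Lambda,\Lambda^{-1},1,{\rm Id})+O(\eta).
\]

Call an arc \emph{unstable} if the first component of its tangent dominates the norm of the other components. Measure its length by that first component. The map $\Psi_1$ sends unstable arcs to unstable arcs and stretches them by a factor between $2$ and $3$.

Take an unstable arc of small length $l_0$, and divide its $k$--th image into $2^k$ pieces of length at least $l_0$. Any two division points are, at some time $j\le k$, joined by an unstable arc of length between $l_0$ and $3l_0$. At that time their distance is at least $cl_0$. So the topological entropy of $\Psi_1$ is at least $\log2$. There is no stationary point, since $\Psi_{1/2}$ advances $s$ by $1/2+O(\eta)$. This proves (i).

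Now lift the flow to $\R^3\times\T^m$. Let $(q^k,s^k)$ be the first components of $\Psi_k\zeta$. Then
\[
|s^{k+1}-s^k-1|+\Lambda^{s^k}|q_+^{k+1}-q_+^k|+\Lambda^{-s^k}|q_-^{k+1}-q_-^k|\le C\eta .
\]
Consequently $\mathcal H(\zeta)=\lim q_+^k$ exists and is continuous. For any constant $c$,
\begin{equation}\label{C1}
\Lambda^{s^k}|q_+^k-\mathcal H(\zeta)|\le C\eta,\qquad\limsup_{k\to\infty}\Lambda^{-s^k}|q_-^k-c|\le C\eta .
\end{equation}

The function $\mathcal H$ is not constant on any unstable arc. Suppose it were. By \eqref{C1}, the function $\Lambda^s(q_+-\mathcal H)$ would be bounded by $C\eta$ on all images of the arc. Its derivative with respect to length would then be at least $1/2$ in modulus. This is impossible, because the lengths tend to infinity.

Let $\gamma_1$ and $\gamma_2$ be the closed orbits of $f$ through $q=(0,0)$ and $q=(1/2,0)$, in the standard coordinates. The $q_+$--coordinates of the points of $\mathbb Z^2$ are dense in $\R$, and so are those of $(1/2,0)+\mathbb Z^2$. If $\mathcal H(\zeta)$ belongs to the first or the second of these sets, \eqref{C1} shows that the orbit of $\zeta$ eventually stays within $C\eta$ of $\gamma_1\times\T^m$ or $\gamma_2\times\T^m$, respectively. Every unstable arc contains points of both kinds, so both kinds are dense. For small $\eta$, the two closed neighborhoods are disjoint. Since $\pi$ is open, (ii) follows.

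The images of these neighborhoods under $\iota$ are disjoint compact sets in $L^1\times W^{-k,2}$, in the variables $(\vr,\vr\vu)$. Choose a continuous $F$ with values in $[0,1]$, equal to $0$ on the first set and $1$ on the second. The averages of $F\circ\iota$ along the orbit of $\zeta$ have lower limit $0$ for $\zeta$ in a dense $G_\delta$ set, and upper limit $1$ for $\zeta$ in another one. The preimage of their intersection under the continuous open map $\pi$ is a dense $G_\delta$ subset of $\cU$. By Theorem \ref{MT}(ii), a solution and its asymptotic phase have the same lower and upper averages. This proves (iii). \qed

\section{Appendix}

We prove Proposition \ref{MP}. The idea is to let $y$ oscillate with many frequencies, whose amplitudes interact through the resonances of $y^2$.

\subsection{Amplitude equations}

Translate $M$ into the open positive orthant of $\R^N$, with coordinates $A_i$. Extend $f$ to a compact neighborhood of $M$ so that $M$ is normally attracting. Consider the functions $(\frac12+l\cdot A)^{-1/2}$ with small $l\in\R^N$. Their closed span in $C^1$ contains their derivatives in $l$ at $l=0$, hence all polynomials. So there are $g_i,C_{ij}\in\R$ and functions $L_j(A)=\frac12+\sum_il_{ji}A_i$, with values in $(0,1)$, such that
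\[
A_i\Big(g_i+\sum_jC_{ij}\big(L_j(A)^{-1/2}-1\big)\Big)
\]
is as close to $f_i(A)$ in $C^1$ as we wish. This field is the reduced field, as $\Lambda\to\infty$, of the system
\begin{equation}\label{A1}
\dot A_i=A_i\Big(g_i+\sum_jC_{ij}B_j\Big),\qquad\dot B_j=\Lambda B_j\big((1+B_j)^{-2}-L_j(A)\big).
\end{equation}
Its critical manifold $B_j=L_j^{-1/2}-1>0$ is exponentially stable. By (F1) and (F2), for large $\Lambda$ the system \eqref{A1} has a normally attracting manifold which is a graph over $M$. The flow on it is $C^1$--close to $\phi_t$. We fix such a $\Lambda$.

\subsection{Three--wave interactions}

Put $\kappa_{ij}=-(\Lambda l_{ji}+\ii C_{ij})/8$ and consider the complex system
\begin{equation}\label{A2}
\begin{split}
\dot\xi_i&=\tfrac12g_i\xi_i+2\ii\sum_jb_{ij}\bar\zeta_j,\\
\dot\zeta_j&=\tfrac14\Lambda\zeta_j+2\sum_ib_{ij}\bar\xi_i+2d_j\bar\zeta_j+2e_j\bar d_j,\\
\dot b_{ij}&=\gamma\big(-b_{ij}+2\kappa_{ij}\xi_i\zeta_j\big),\\
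\dot d_j&=\gamma\big(-d_j-\tfrac12\Lambda(\zeta_j^2+2e_j\bar\zeta_j)\big),\\
\dot e_j&=\gamma\big(-e_j+\Lambda^{-1}\zeta_jd_j\big).
\end{split}
\end{equation}
Write $A_i=|\xi_i|^2$ and $B_j=|\zeta_j|^2$. As $\gamma\to\infty$, the critical manifold is
\[
b_{ij}=2\kappa_{ij}\xi_i\zeta_j,\qquad d_j=-\frac{\Lambda\zeta_j^2}{2(1+B_j)},\qquad e_j=\frac{\zeta_jd_j}{\Lambda}.
\]
It is exponentially stable, with fast eigenvalues $-1$ and $-1\pm\ii\sqrt{B_j}$. On it,
\[
2d_j\bar\zeta_j+2e_j\bar d_j=-\tfrac12\Lambda\zeta_j\big(1-(1+B_j)^{-2}\big),
\]
so $A$ and $B$ satisfy exactly \eqref{A1}.

The $m$ phases of the $\xi_i$ and $\zeta_j$ rotate at rates depending only on $A$ and $B$. The product of $\T^m$ with the manifold found above is therefore normally attracting. Give each phase circle a sufficiently small length $\ell$. The dependence of $\Psi^{\T}_t$ on the base point is then small in $C^1$, and the flow is an $\eta$--extension of $f$. By (F2), \eqref{A2} carries an $\eta$--extension of $f$ for large $\gamma$. The conjugacy is the restriction of the smooth map
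\[
\varpi=\big(\text{point of $M$ nearest to }A,\ \arg\xi_i,\ \arg\zeta_j\big).
\]

Assign the frequencies $10,10^2,\dots,10^m$ to the variables $\xi_i$ and $\zeta_j$. Assign to $b_{ij}$, $d_j$, $e_j$ the frequencies of $\xi_i\zeta_j$, $\zeta_j^2$, $\zeta_j^3$. Let $\mathcal F$ consist of all these frequencies and their negatives. Denote the variable with frequency $k$ by $a_k$, and put $a_{-k}=\bar a_k$. Comparing decimal digits, we see that the only relations $k_1+k_2=k_3$ among the positive frequencies correspond to
\[
\xi_i\zeta_j\sim b_{ij},\qquad\zeta_j\zeta_j\sim d_j,\qquad\zeta_jd_j\sim e_j .
\]
Hence \eqref{A2} has the form
\begin{equation}\label{A3}
\dot a_k=m_ka_k+c_k\sum_{\substack{k_1,k_2\in\mathcal F\\k_1+k_2=k}}a_{k_1}a_{k_2},\qquad m_{-k}=m_k\in\R,\quad c_{-k}=\bar c_k .
\end{equation}

By (F1), \eqref{A3} still carries an $\eta$--extension of $f$ after any small change of the $c_k$. In particular, we may assume that all $c_k\ne0$. The system commutes with the rotations ${\rm Rot}_t:a_k\mapsto e^{\ii kt}a_k$. By maximality, these preserve the invariant manifold, and $\varpi$ turns them into translations of $\T^m$.

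\subsection{Choice of the polynomial}

Let $\sigma_k\in\mathbb C$ satisfy $\Re\sigma_k>0$ and $\sigma_{-k}=\bar\sigma_k$. For small $\rho,\delta>0$, define
\[
\cP_\delta(\lambda)=\prod_{k\in\mathcal F}(\lambda-\ii k-\delta m_k)\prod_{k\in\mathcal F}(\lambda-\ii k+\rho\sigma_k)^4 .
\]
This polynomial is real and monic, and the roots of the second product have negative real parts. As $\rho\to0$,
\[
\rho^{-4}\cP_0'(\ii k)\to\sigma_k^4\prod_{j\in\mathcal F,\ j\ne k}(\ii k-\ii j)^5 .
\]
The number $\sigma_k^4$ can be any non--zero complex number. So, after an arbitrarily small change of the $c_k$, we can fix $\sigma_k$ and $\rho$ such that $\rho^4/\cP_0'(\ii k)=c_k$ for all $k$.

Decompose \eqref{M3}, with $\cP=\cP_\delta$, according to the partial fractions of $1/\cP_\delta$. Rescale the unknowns so that $y=\delta\rho^4\tilde y$. We obtain
\begin{align*}
\dot a_k&=(\ii k+\delta m_k)a_k+\delta\big(c_k+O(\delta)\big)\tilde y^2,\\
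\dot a_s&=\mathsf S\,a_s+O(\delta)\,\tilde y^2,\qquad\tilde y=\sum_{k\in\mathcal F}a_k+(\text{linear function of }a_s),
\end{align*}
where $\mathsf S$ is a fixed stable matrix. Apply the center manifold theorem with $\delta$ as a parameter. Over any given ball in the variables $a_k$, it gives for small $\delta$ a locally invariant manifold $a_s=O(\delta)$ in $C^2$, which attracts at a rate independent of $\delta$.

On this manifold, the substitution $a_k=e^{\ii kt}\hat a_k$ gives a $2\pi$--periodic system with right--hand side of order $\delta$. Its average is $\delta$ times \eqref{A3}, up to $O(\delta^2)$. Let $\Phi_t$ be the flow of \eqref{A3}. By the periodic averaging theorem, applied also to the variational equation, the time $t/\delta$ map equals
\[
{\rm Rot}_{t/\delta}\circ\Phi_t+O(\delta)\qquad\text{in }C^1,\quad\text{uniformly for }0\le t\le1 .
\]

Let $\delta\to0$ with $1/\delta\in2\pi\mathbb N$, and apply (F1) to the time $1/\delta$ map. We obtain an invariant manifold converging in $C^1$ to that of \eqref{A3}. It is invariant under the flow by maximality. It is normally attracting in the whole space, since the rates within the center manifold are $O(\delta)$. Finally, translations of $\T^m$ do not affect the inequality in Definition \ref{MD}. Thus, for small $\delta$, the map $\varpi$ conjugates the rescaled flow on this manifold to an $\eta$--extension of $f$. This proves Proposition \ref{MP}. \qed

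\end{document}
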